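# Coherent systems with a fixed number of sections on generic curves of large genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A coherent system of type $(n,d,k)$ on a curve $X$ of genus $g$ is a pair $(E,V)$, where $E$ is a bundle of rank $n$ and degree $d$ and $V\subset H^0(E)$ has dimension $k$. Stability depends on a parameter $\alpha>0$, so each type gives a finite sequence of moduli spaces $G(\alpha)=G(\alpha;n,d,k)$. All their components have dimension at least
$$\beta=kd-n(k-n)(g-1)-k^2+1 .$$
The last space $G_L$ is the easiest to describe, but it is the first which controls the Brill-Noether locus $B(n,d,k)$. One therefore wants to know whether new components appear as $\alpha$ decreases.

Bradlow, García-Prada, Muñoz and Newstead [BGMN] proved that $G_L$ is irreducible of dimension $\beta$ for $k\le n$, when non-empty. For $k=n+1$ on a Petri curve, they proved that it is non-empty exactly when $\beta\ge0$, has dimension $\beta$, and is irreducible if $\beta>0$. They extended these statements to all $\alpha$ for $k\le3$.

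Irreducibility has since been proved for $k\le n$ and $\alpha$ above an explicit bound [BGMMN1], for $d\le 2n$ [BGMMN2], and for $k=n+1$ when $d\le g+n$ or $\alpha$ is above an explicit bound [Br, BBN]. The generated systems with $k=n+1$ are treated in [BN], and slopes above $2g-2$ in [FNO]. For general $k>n$, Teixidor [T] constructed one component of dimension $\beta$ in a large range of degrees. See [N] for a survey.

We treat every $\alpha$ and every $k$, provided that the genus is large. In the three theorems below, $X$ is generic of genus $g\ge g_0$, and the constants $g_0$ and $c$ depend only on $k$.

**Theorem 1.1 [Theorem 7.1].** *Let $n\ge2$ and $k\le n+1$. For all $d$ and all $\alpha>0$, the space $G(\alpha)$, if non-empty, is generically smooth of pure dimension $\beta$ and birational to $G_L$. It is irreducible unless $k=n+1$ and $\beta=0$. For $k=n+1$ it is non-empty if and only if $\beta\ge0$.*

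For smaller ranks, boundedly many degrees must be excluded. Call $d$ *exceptional* if $|d/n-\sigma g|\le c$ for some fraction $\sigma\in(0,1)$ with denominator at most $k$.

**Theorem 1.2 [Theorem 6.2].** *Let $n<k$ and suppose that $d$ is not exceptional. For all $\alpha>0$, the space $G(\alpha)$ is non-empty if and only if $\beta\ge0$. It is then irreducible and generically smooth of dimension $\beta$, and its general member is generated with $E$ stable.*

Both theorems rest on a result valid in every degree. Call $(E,V)$ *strongly stable* if $k'/n'<k/n$ for all proper subsystems. Such systems form an open subset $G^s\subset G_L$.

**Theorem 1.3 [Theorem 5.5].** *Let $n<k$ and put $\epsilon=2d-n(g+3)$.*

1. *If $k=2n\ge4$ and $|\epsilon|\le1$, then $G^s$ is non-empty of dimension $n+\frac12(n+1)\epsilon>\beta$.*
2. *In all other cases $G^s$ is non-empty if and only if $\beta\ge0$, and has pure dimension $\beta$. It is irreducible if $\beta\ge c$.*

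The excess components in (1) come from maps to the Lagrangian Grassmannian, and they occur for every $\alpha$. The type $(2,g+3,4)$ therefore shows that the bound $k\le n+1$ in Theorem 1.1 cannot be replaced by $k\le n+2$. We do not make $g_0$ and $c$ explicit, nor do we classify all components in the exceptional degrees.

Section 3 bounds the dimension of a family of maps in terms of the subvariety which it sweeps out. Section 4 shows that, near the smallest possible degree, this subvariety is homogeneous. Sections 5–7 prove the theorems, and Section 8 applies them to Brill-Noether loci.

Several ideas are borrowed. Lemma 2.1 is a mean value argument of the kind used in [DW]. Controlling obstructions by deforming the curve goes back to [AC], and explaining obstructed families by subvarieties is a theme of [LRT]. Induction on the degree through base points is used in [PR], and the gluing in Section 5.3 is in the manner of [Ser].

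We work over $\mathbb C$. *Generic* means that $X$ lies on no proper closed subvariety of $M_g$ defined over $\mathbb Q$. We write $K$ for the canonical bundle, $\chi(A,B)=\hom(A,B)-\operatorname{ext}^1(A,B)$, and $\mu_{\min},\mu_{\max}$ for the extreme Harder-Narasimhan slopes.

## 2. Definitions and basic facts

### 2.1. Coherent systems and Grassmannians

Let $N$ be the kernel of $V\otimes\mathcal O\to E$. The system is *injective* if $N=0$. If $H^1(N^*\otimes E)=0$, then $G(\alpha)$ is smooth of dimension $\beta$ at $(E,V)$ [BGMN, Propositions 3.2, 3.10].

A subsheaf $N\subset V\otimes\mathcal O$ of rank $t$ is *strongly stable* if
$$\operatorname{rk}(N\cap V'\otimes\mathcal O)<\sigma\dim V'\quad\text{for all }0\ne V'\subsetneq V,\qquad\text{where }\sigma=t/k .$$
The condition is preserved on passing to $N^\perp\subset V^*\otimes \mathcal O$. It implies that only scalar endomorphisms of $V$ preserve $N$. A system with $k>n$ is strongly stable if and only if it is generically generated with strongly stable kernel.

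A generated system is the same as a map $f$ from $X$ to the Grassmannian $\mathrm{Gr}$ of $t$-planes in $V$, where $t=k-n$. We have $f^*T_{\rm Gr}=N^*\otimes E$, and
$$\beta=x\,nt-(k^2-1),\qquad\text{where } x=\mu(N^*\otimes E)-(g-1).$$

### 2.2. Curves of large genus

We prove the theorems by contradiction, starting from a sequence of counterexamples with $k$ fixed and $g\to\infty$. Every object below is therefore a term of a sequence, to which $O(1)$ and $o(g)$ refer. To avoid extracting subsequences, we take limits along a non-principal ultrafilter and assert statements for almost all terms. A non-negative sequence which is not $o(g)$ is then at least $\delta g$. The letter $\delta$ always denotes some positive constant.

For a stable curve $X$, let $b_r(X)$ be the largest $h^0$ of a torsion-free sheaf of rank $r$ with $\chi\le0$ which is semistable for the canonical polarisation. This is upper semicontinuous in $X$, because semistable sheaves have semistable limits [Si]. A sequence of curves is *good* if $b_r(X)=o(g)$ for each $r$. On good smooth curves, a bundle of bounded rank has $h^0=o(g)$ if $\mu_{\max}\le g-1$, and $h^1=o(g)$ if $\mu_{\min}\ge g-1$.

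**Lemma 2.1.** *Generic curves are good.*

*Proof.* By semicontinuity it suffices to treat hyperbolic surfaces whose injectivity radius $R$ tends to infinity. These exist in all large genera [KS].

Let $F$ be stable of rank $r$ and slope $a(g-1)$, with $a\le1$, and give it the Narasimhan-Seshadri metric. On the disc $|z|<\tanh(R/2)$ about any point $p$, it has a holomorphic frame with Gram matrix $(1-|z|^2)^a\,\mathrm{Id}$. The mean value inequality gives $\|s\|_{L^2}^2\ge C|s(p)|^2$, where
$$C=\int_{|z|<\tanh (R/2)}\frac{4\,dx\,dy}{1-|z|^2}\longrightarrow\infty .$$
An orthonormal basis of $H^0(F)$ therefore satisfies $\sum|s_i(p)|^2\le r/C$. Integration gives $h^0(F)\le4\pi r(g-1)/C$. The semistable case follows from a Jordan-Hölder filtration. □

A bundle of bounded rank is *pure of weight* $w$ if all its Harder-Narasimhan slopes are $wg+o(g)$. Weights add under tensor product. For a homomorphism between pure bundles of weight $w$, the kernel, the image, its saturation and the quotient by that saturation are pure of weight $w$. In particular the image has colength $o(g)$ in its saturation.

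## 3. Infinitesimal study of families of maps

### 3.1. Minimal foliations

A *family* is a smooth proper family of curves $\pi:\mathcal C\to S$ over a complex manifold, such that any choice of fibres is good. We shrink $S$ freely, so that ranks are constant and images, direct images and Harder-Narasimhan filtrations commute with restriction to a fibre $X$. A sheaf on $\mathcal C$ and its restriction to $X$ have the same name. Slopes and cohomology refer to $X$.

Let $f:\mathcal C\to M$ be a holomorphic map to a smooth variety of bounded dimension, non-constant on $X$, and put $T=f^*T_M$. For a foliation $\mathcal F\subset T_S$ with preimage $\mathcal T\subset T_{\mathcal C}$, put
$$P=df(\mathcal T)\subset T,\qquad \mathcal K=\ker(\mathcal T\to P),$$
and let $\bar P$ be the saturation of $P$. Near a general point, $f$ maps a leaf of $\mathcal T$ onto a germ of submanifold with tangent space $P$. We call this the *swept germ*.

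The *defect* of $\mathcal F$ is the corank of the Kodaira-Spencer map $\mathcal F\to H^1(T_X)$. The defect of the family is that of $T_S$. A *refinement* is a subfoliation of corank $o(g)$, and $\mathcal F$ is *minimal* if no refinement lowers $\operatorname{rk}P$. Minimal refinements exist, simultaneously for boundedly many maps. Since refinements can be intersected, they all give the same $\bar P$.

**Lemma 3.1.** *Let $\mathcal F$ be minimal of defect $D$.*

(i) *If $P/T_X\to Q$ is a non-zero map to a bundle on $\mathcal C$, the induced map $\mathcal F\to H^0(Q)$ has rank at least $\delta g$.*

(ii) *Every non-zero quotient bundle of $P/T_X$ has slope $>g-1$, and every quotient of $P$ has $\chi\ge-D-o(g)$. In particular $\mu_{\min}(P)\ge g-o(g)$ if $D=o(g)$.*

*Proof.* (i) Suppose the rank is $o(g)$. Choose $o(g)$ general local sections $x_i$ of $\pi$ at which evaluation is injective on the image. Then $\mathcal F\cap\bigcap\ker d(f\circ x_i)$ is a refinement whose sheaf $P$ maps to zero in $Q$. This contradicts minimality.

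(ii) Apply (i) and goodness to the quotient of minimal slope. This gives the first claim, and hence $h^1(P/T_X)=o(g)$. The map $H^1(T_X)\to H^1(P)$ factors through $H^1(\mathcal T)$, so it kills the image of $\mathcal F$. Thus $h^1(P)\le D+o(g)$. □

### 3.2. The osculating filtration

Let $\mathcal K\subset\mathcal T'\subset\mathcal T$ be a subbundle with $[\mathcal K,\mathcal T']\subset\mathcal T'$, and put $P'=\mathcal T'/\mathcal K$. Let $W$ be a vector space and $Q$ a bundle of bounded rank. Suppose that the kernel $W_1$ of a map $W_0=W\otimes\mathcal O\to Q$ is preserved by differentiation along $\mathcal K$. For $j\ge1$ define
$$W_{j+1}=\{w\in W_j:\ \xi w\in W_j\text{ for all }\xi\in\mathcal T'\},\qquad W_\infty=\bigcap W_j .$$

**Lemma 3.2.** *We have $W_j/W_{j+1}\subset Q\otimes(P'^*)^{\otimes j}$. If $r_j$ is the rank of this subsheaf, then*
$$0\le\deg(W_0/W_\infty)\le\sum r_j\bigl(\mu_{\max}(Q)-j\mu_{\min}(P')\bigr).\tag{3.1}$$
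*If $\mu_{\max}(Q)=O(g)$ and $\mu_{\min}(P')\ge\delta g$, then $W_0/W_\infty$ has bounded rank and degree $O(g)$. If moreover $\mathcal T'=\mathcal T$, the map $W\to H^0(Q)$ has bounded rank.*

*Proof.* The bracket condition shows inductively that $\mathcal K$ preserves $W_j$. Differentiation therefore gives an $\mathcal O$-linear map $W_j\to(W_{j-1}/W_j)\otimes P'^*$ with kernel $W_{j+1}$. This proves the inclusions, and (3.1) follows because $W_0/W_\infty$ is generated.

Under the slope hypotheses, the coefficient of $r_j$ in (3.1) is at most $-g$ beyond a bounded index, and the earlier $r_j$ are bounded. This bounds the rank and the degree. If $\mathcal T'=\mathcal T$, then $W_\infty$ is constant along $X$ and maps to zero in $H^0(Q)$. □

### 3.3. A vanishing theorem

**Theorem 3.3.** *If $\mathcal F$ is minimal of defect $o(g)$, then $H^1(P/T_X)=0$.*

*Proof.* Otherwise duality gives a non-zero map $\phi:P/T_X\to K$ on $\mathcal C$. By Lemma 3.1 the induced map $\eta:\mathcal F\to H^0(K)$ has rank $\ell\ge\delta g$. Trivialise $K$ meromorphically. Then $\phi\circ df$ is the restriction to $\mathcal T$ of a form
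$$\theta=\sum a_i\,dz_i$$
involving boundedly many meromorphic functions, with some $z_i$ non-constant on $X$.

*Step 1: a large foliation inside $\ker\eta$.* For vector fields $v,w$ in $\mathcal E=\ker\eta$, with lifts $\tilde v,\tilde w$ to $\mathcal C$, we have
$$\eta([v,w])=-d\theta(\tilde v,\tilde w).$$
This defines a $K$-valued skew form of bounded rank on $\mathcal E\otimes\mathcal O_X$. Let $\mathcal N$ be the quotient by its radical, and $\mathcal N^+$ the Harder-Narasimhan subbundle with slopes $>g-1$. Then $\mathcal N^+$ is isotropic, since its tensor square has slopes $>2g-2$. Also $h^0(\mathcal N/\mathcal N^+)=o(g)$.

Choose $o(g)$ general sections $x_j$ of $\pi$ at which evaluation is injective on $H^0(\mathcal N/\mathcal N^+)$. Let $\mathcal F_1\subset\mathcal E$ be the common kernel of all $d(a_i\circ x_j)$ and $d(z_i\circ x_j)$. A vector in $\mathcal F_1$ lies in the radical at each $x_j$, so it gives a section of $\mathcal N^+$. Hence $\eta([v,w])=0$ on $\mathcal F_1$. Thus $\mathcal F_1$ is integrable, and its defect is at most $g+o(g)$.

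Take coordinates on $S$ adapted to $\mathcal F_1\subset\mathcal F$. Let $W$ be spanned by the coordinate vector fields complementary to $\mathcal F_1$ in $\mathcal F$. Then $\eta:W\to H^0(K)$ has rank $\ell$.

Let $f_1=(a_i,z_i)$, a map to a product of projective lines, and define $\mathcal T_1,\mathcal K_1,P_1$ using $f_1$ and $\mathcal F_1$. For $u\in W$ and $\kappa\in\mathcal K_1$ we have $[\kappa,\tilde u]\in\mathcal T_1$. Since $\theta$ vanishes on $\mathcal T_1$,
$$\kappa(\theta(\tilde u))=d\theta(\kappa,\tilde u)=0 .$$
So Lemma 3.2 applies to $W\otimes\mathcal O\to K$. This remains true if we refine $\mathcal F_1$ or add functions to $f_1$, keeping $W$ fixed. We may thus assume that $\mathcal F_1$ is minimal for $f_1$.

*Step 2: a quotient of small degree.* Since $\ell$ is unbounded, Lemma 3.2 shows that the quotient $A$ of $P_1$ of minimal slope has slope $<g/4$. By Lemma 3.1(ii), $A$ is a line bundle and $T_X\to A$ is non-zero.

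Write $\psi:\mathcal T_1\to A$ as $\sum b_i\,dw_i$ in a meromorphic trivialisation, with boundedly many terms. Add the $b_i,w_i$ to $f_1$, and make $\mathcal F_1$ minimal again. Then $\mathcal T'=\ker\psi$ contains $\mathcal K_1$ and $[\mathcal K_1,\mathcal T']\subset\mathcal T'$. The line bundle $P_1/P'$ has degree $<g/4$. Lemma 3.1(ii) then shows that every quotient of $P'$ has $\chi\ge-g/4-o(g)$, so $\mu_{\min}(P')\ge g/2$.

By Lemma 3.2, $B=W_0/W_\infty$ has bounded rank and degree $O(g)$. The map $W\to H^0(B)$ has rank at least $\ell$.

*Step 3: conclusion.* The map from $\mathcal C$ to a Grassmannian defined by $B$ is non-constant on $X$, and its derivative kills $\mathcal T'$. It therefore has rank one on each leaf of $\mathcal T_1$. So all curves in a leaf cover one fixed smooth curve $X'$, with some degree $e$, and $B$ is pulled back from $X'$.

A generated bundle satisfies $h^0\le\deg+\operatorname{rk}$. Hence $\deg B\ge e(\ell-\operatorname{rk}B)$, and $e$ is bounded. The leaf has at least $2g-o(g)$ moduli, so the covers have at least that many branch points. By Riemann-Hurwitz, $X'$ has genus $o(g)$. A line bundle of degree $\lfloor(g-1)/e\rfloor$ on $X'$ now pulls back to one with $\chi\le0$ and $h^0\ge g/e-o(g)$. This contradicts goodness. □

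From now on families have defect $o(g)$, and $\mathcal F$ is a minimal refinement of $T_S$. We call $f$ *full* if $\bar P=T$. Boundedly many functions on $S$ can be held constant along $\mathcal F$. Hence, for a full map, $f(X)$ lies in no member of a fixed bounded family of proper subvarieties.

Let $Z$ be an irreducible variety of non-constant maps from a generic curve to $M$. Spreading out a generic point of $Z$ over $\overline{\mathbb Q}$, with any auxiliary data, gives a family of defect $0$. We apply our terminology to $Z$ through this family.

**Corollary 3.4.** *We have $\dim Z\le\chi(\bar P)+b$, where $b=o(g)$. If $T$ is generated and has degree $O(g)$, then $b=O(1)$. For a full map in a family of defect $0$, we have $H^1(T)=0$.*

*Proof.* The map $T_S\to H^0(T/T_X)$ has rank at least $\dim Z+3g-3$. By Theorem 3.3, $h^0(\bar P/T_X)=\chi(\bar P)+3g-3$. So we may take for $b$ the rank of $T_S/\mathcal F\to H^0(T/\bar P)$, which is $o(g)$.

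This map describes the normal displacement of the swept germs, so its sections are pulled back from those germs. Lemma 3.2 therefore bounds $b$ under the stated hypothesis.

Finally, in defect $0$ the map $H^1(T_X)\to H^1(T)$ vanishes, so $H^1(T)=H^1(T/T_X)$. □

## 4. Range for $d$

### 4.1. Extremal maps

**Proposition 4.1.** *For a family of strongly stable maps to $\mathrm{Gr}$, one of the following holds.*

(i) *$E$ and $N$ are semistable, and pure of weights $\sigma$ and $\sigma-1$.*

(ii) *$\mu_{\min}(E)\ge(\sigma+\delta)g$ and $\mu_{\min}(N^*)\ge(1-\sigma+\delta)g$.*

*Proof.* Let $E''$ be the quotient of $E$ of minimal slope, of rank $n''$, and let $k''$ be the rank of $V\to H^0(E'')$. Apply (3.1) to $V\otimes\mathcal O\to E''$ and the map to a Grassmannian which it defines. Here $r_0=n''$ and $\sum r_j\ge k''$, so
$$\mu(E'')\ge(1-n''/k'')g-o(g).$$
By strong stability $1-n''/k''\ge\sigma$, strictly unless $E''=E$. The same applies to $N^*$. Thus (i) holds if $d/n=\sigma g+o(g)$, and (ii) holds otherwise. □

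In case (i) we call the maps *extremal*. Then $T$ is semistable and pure of weight $1$.

### 4.2. Homogeneity

Let $\mathsf G$ be a fixed connected linear algebraic group. Let $h\in\mathfrak g$ be a rational cocharacter with eigenspace decomposition $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $M$ be the quotient of $\mathsf G$ by the stabiliser of $h+\mathfrak g_{-1}$.

For a $\mathsf G$-module $W$, the eigenvalues of $h$ define a filtration of $W\otimes\mathcal O_M$. Given $f:\mathcal C\to M$, write $W^w$ for the pull-backs of its graded pieces. Thus $T=\mathfrak g^1$, and $h$ defines a section of $\mathfrak g^0$. Call $W$ *pure* if each $W^w$ is pure of weight $w$.

For $M=\mathrm{Gr}$ we take $\mathsf G=\mathrm{SL}(V)$, with $h$ having eigenvalues $\sigma-1$ and $\sigma$. Then $V$ is pure for an extremal map.

Let $\mathfrak a\subset\mathfrak g$ be the subalgebra of vector fields tangent to the swept germ. An $\mathfrak a$-submodule $W'\subset W$ determines saturated subbundles $W'^w\subset W^w$, and we define its purity in the same way.

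**Lemma 4.2.** *Suppose that $\mathfrak g$ is pure.*

(i) *At a general point $z$ of the leaf, $h\in\mathfrak g^0_z$ lifts to an element $h_z\in\mathfrak a$.*

(ii) *$\mathfrak a$ is pure and $\mathfrak a^1=\bar P$.*

(iii) *If $W'$ is pure, then $\sum w\operatorname{rk}W'^w=0$.*

*Proof.* The bundles $P$ and $Q=T/\bar P$ are pure of weight $1$. Apply Lemma 3.2 to $\mathfrak g\otimes\mathcal O\to Q$. Then $W_\infty=\mathfrak a\otimes\mathcal O$, and $W_j/W_{j+1}$ embeds in a pure bundle of weight $1-j$.

The isotropy bundle $\mathfrak p=\ker(\mathfrak g\otimes\mathcal O\to T)$ lies in $W_1$. The sheaf $\mathfrak p\cap W_2$ is an extension of
$$\mathfrak l=\ker(\mathfrak g^0\to Q\otimes P^*)$$
by $\mathfrak g^{-1}$. Here $\mathfrak l$ is pure of weight $0$, and it contains $h$ because $h$ acts on $T$ as a scalar.

Consider $\mathfrak p\cap W_2\to Q\otimes(P^*)^{\otimes2}$. The quotient of the target by the saturated image of $\mathfrak g^{-1}$ is pure of weight $-1$, so it receives no non-zero map from $\mathfrak l$. Hence $\mathfrak p\cap W_3$ is an extension of a subsheaf of $\mathfrak l$ of colength $o(g)$ by a pure bundle of weight $-1$. Such a bundle has no non-zero maps to $W_j/W_{j+1}$ for $j\ge3$. It therefore equals $\mathfrak p\cap W_\infty$.

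This proves (i) and the purity of $\mathfrak a^0$ and $\mathfrak a^{-1}$. It also shows that $\zeta h$ lifts locally to $\mathfrak a\otimes\mathcal O$, where $\zeta$ is a local equation of a divisor of degree $o(g)$.

The vector field $h_z$ vanishes at $f(z)$, with linear part the identity. Differentiating $h_z(f(z))=0$ along $\xi\in\mathcal T$ gives $df(\xi)=-(\xi h_z)(f(z))$, and $\xi h_z\in\mathfrak a$. This completes (ii).

For (iii), the spectral projectors of the lift of $\zeta h$ preserve $W'$ and have poles of bounded order along $\zeta=0$. So the graded pieces of $W'\otimes\mathcal O$ have colength $o(g)$ in the $W'^w$. Their degrees add up to zero. □

The eigenspaces of $h_z$ split the filtrations on all $\mathfrak a$-submodules. By Section 2.2, purity of submodules of pure modules is therefore preserved by sums, intersections, tensor products, annihilators and images under $\mathsf G$-homomorphisms.

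**Proposition 4.3.** *An extremal map factors through a projective orbit $Y\subset\mathrm{Gr}$ of a simple group $H$, and $\bar P=f^*T_Y$. The possibilities are as follows.*

| | $H$ and its module $V$ | $Y$ | $\sigma$ | $\dim H/\dim Y$ |
|---|---|---|---|---|
| (a) | $\mathrm{SL}_k$, standard | $\mathrm{Gr}$ | $t/k$ | $(k^2-1)/nt$ |
| (b) | $\mathrm{SL}_q$, $\Lambda^p\mathbb C^q$, $2\le p\le q-2$ | $\mathbb P^{q-1}$ | $p/q$ | $q+1$ |
| (c) | $\mathrm{Sp}_{2n}$, standard, $n\ge2$ | Lagrangian Grassmannian | $1/2$ | $2(2n+1)/(n+1)$ |
| (d) | $\mathrm{SO}_{2n}$, standard, $n\ge4$ | spinor variety | $1/2$ | $2(2n-1)/(n-1)$ |
| (e) | $\mathrm{Spin}_{q+2}$, (half-)spin, $q\ge5$ | $q$-dimensional quadric | $1/2$ | $(q+1)(q+2)/2q$ |

*Proof.* By Lemma 4.2(iii) and strong stability, the only pure submodules of $V$ are $0$ and $V$. The associative algebra generated by $\mathfrak a$ and the identity is pure. So is its Jacobson radical $J$, which is the radical of the trace form. Hence $JV$ is pure and proper, so $J=0$.

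An endomorphism commuting with all $h_z$ preserves $N$ and is scalar. Thus $V$ is irreducible and $\mathfrak a$ is semisimple. Since $h_z$ has only two eigenvalues, it lies in one simple factor. The other factors commute with it and therefore vanish.

The orbit of $f(z)$ has parabolic stabiliser, and by Lemma 4.2(ii) it contains the swept germ as an open subset. The table is the classification of irreducible modules of simple Lie algebras on which a semisimple element has exactly two eigenvalues [Sa], [Se, §3]. □

The last column is always at least $3$. In cases (b), (d) and (e) it exceeds $1/\sigma(1-\sigma)$, and hence exceeds $(k^2-1)/nt$. Semisimple subalgebras are rigid, so after a translation depending on the point of $S$ we may take $Y$ fixed.

**Lemma 4.4.** *Let $(H,h,Y)$ be a triple as at the start of Section 4.2, with $\mathfrak h$ semisimple and generated by $\mathfrak h_{\pm1}$. Let $f:\mathcal C\to Y$ be full, with $\mathfrak h$ pure.*

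(i) *If $f$ lifts along $M\to Y$, induced by a surjection $\mathsf G\to H$ respecting $h$, and $\mathfrak g$ is pure, then the algebra $\mathfrak a$ of the lift surjects onto $\mathfrak h$.*

(ii) *Let $\mathfrak m$ be a pure irreducible $H$-module with eigenvalues in $\{-1,0,1\}$. Let $v_1,\dots,v_e$ be sections of $\mathfrak m^1$ on $\mathcal C$ which are independent in $H^0(\mathfrak m^1)$ modulo the image of $\mathfrak m$. Then $(f,v_1,\dots,v_e)$ is full as a map to the total space of the corresponding bundle on $Y$.*

*Proof.* (i) The image is pure, and its part of weight $1$ is all of $\mathfrak h^1$. By Lemma 4.2(iii), its part of weight $-1$ is all of $\mathfrak h^{-1}$. These generate $\mathfrak h$.

(ii) Take $\mathsf G=H\ltimes\mathfrak m^{\oplus e}$. If $\mathfrak a\ne\mathfrak g$, then by (i) the intersection $\mathfrak a\cap\mathfrak m^{\oplus e}$ is a proper $H$-submodule. Choose a projection onto $\mathfrak m$ which kills it, and let $v$ be the corresponding linear combination of the $v_i$.

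The image of $\mathfrak a$ in $\mathfrak h\ltimes\mathfrak m$ is a Levi subalgebra. After changing $v$ by an element of $\mathfrak m$, we may assume that it is $\mathfrak h$. Then $h_z$ fixes $v(z)$ and acts on its fibre with weight $1$. So $v=0$, a contradiction. □

### 4.3. Dimension estimates

Let $X$ be generic, and let $Z$ be an irreducible $\mathrm{SL}(V)$-invariant variety of strongly stable maps $X\to\mathrm{Gr}$. Put $\dim'Z=\dim Z-(k^2-1)\ge0$.

**Corollary 4.5.**

(i) *If $Z$ is full, then $H^1(T)=0$ generically and $\dim'Z\le\beta$.*

(ii) *If $Z$ is extremal, then $H^1(f^*T_Y)=0$ generically and $\dim'Z\le\rho:=x\dim Y-\dim H$. In cases (b), (d), (e) we have $\rho<\beta$.*

(iii) *If $Z$ is neither full nor extremal, then $\dim'Z\le\beta-\delta g$.*

(iv) *Every strongly stable map satisfies $\mu_{\min}(E)\ge\sigma(g+2)$ and $\mu_{\min}(N^*)\ge(1-\sigma)(g+2)$.*

*Proof.* Parts (i) and (iii) follow from Corollary 3.4 and Proposition 4.1.

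For (ii), $f$ is full as a map to $Y$, which gives the vanishing. The bundle $f^*T_Y=\mathfrak h^1$ is a direct summand of the semistable bundle $T$, so $h^0(f^*T_Y)=x\dim Y$. The translates of $Y$ depend on at most $k^2-1-\dim H$ parameters, which gives the bound. In particular $x\ge\dim H/\dim Y\ge3$. In cases (b), (d), (e),
$$\rho\le nt\,(x-\dim H/\dim Y)<\beta .$$

Part (iv) is the inequality $x\ge3$ in the extremal case, and follows from Proposition 4.1(ii) otherwise. □

In particular $\dim'Z\le\beta+O(1)$ always. If $Z$ is not full and $\beta\to\infty$, then $\beta-\dim'Z\to\infty$.

## 5. Moduli for $\alpha$ large

In this section $n<k$, and $X$ is generic unless otherwise stated.

### 5.1. Dimension

In case (c) we have
$$\rho=n+\tfrac12(n+1)\epsilon,\qquad\beta=1+n\epsilon .$$
So $\rho\ge0$ exactly when $\epsilon\ge-1$, and $\rho-\beta=\frac12(n-1)(2-\epsilon)$.

**Proposition 5.1.** *Every component of $G^s$ is of one of two kinds. Either it is generically smooth of dimension $\beta$, with general member generated and full, or $k=2n\ge4$, $-1\le\epsilon\le2$ and its dimension is at most $n+\frac12(n+1)\epsilon$.*

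*Proof.* Suppose that $V$ generates a subsheaf of colength $j$ in the general member. These subsheaves form a family $Z$ of degree $d-j$, whose Brill-Noether number is $\beta-kj$. The component has dimension between $\beta$ and $\dim'Z+nj$. By Corollary 4.5, either $Z$ is full and $j=0$, or $Z$ is of type (c). In the latter case $\epsilon-2j\ge-1$ and $\dim'Z+nj\le n+\frac12(n+1)\epsilon-j$. □

### 5.2. Irreducibility

**Proposition 5.2.** *There is a constant $c$ such that $G^s$ is non-empty and irreducible for $\beta\ge c$.*

*Proof.* We use descending induction on $d$. Generically surjective maps $V\otimes\mathcal O\to E$ are parametrised by a Quot scheme, which is irreducible for $d\gg0$ [BDW, PR]. It then contains strongly stable points. For example, pull back the $(n-1)$-jets of $\mathcal O_{\mathbb P^1}(k-1)$, where any $n$ independent sections are generically independent, and add base points.

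*Step 1: quasi-maps.* Consider the projective variety of pairs $(L,s)$, where $\deg L=d$ and $0\ne s\in\Lambda^nV^*\otimes H^0(L)$ is pointwise decomposable. Its points are equivalently pairs $(f,D)$, with $f:X\to\mathrm{Gr}$ and $D$ an effective divisor of degree $d-\deg f$. The Quot scheme maps onto it with connected fibres.

Fix $p\in X$. The fibres $L_p$ form an ample line bundle, by the positivity of dual Picard bundles [ACGH, VII.2]. By the Hilbert-Mumford criterion, $\mathrm{SL}(V)$-stability is strong stability of $f$. Let $\bar U_d$ be the quotient and $U_d$ its stable part. The bundle $\mathcal W=\Lambda^nV^*\otimes L_p$ descends to $U_d$, and its section $s(p)$ vanishes on a copy of $U_{d-1}$.

Call a point *bad* if it is strictly semistable, or $H^1(T)\ne0$, or $f(X)$ lies in a Plücker hyperplane. For $\Delta\in S^dX$, let $F_\Delta$ be the set of points which are not bad and for which $\Delta$ is the divisor of some linear form in $s$. We claim that, if $\beta\to\infty$, then
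$$\beta-\dim\{\text{bad points}\}\to\infty,\qquad \beta-\max_\Delta\dim F_\Delta\to\infty.\tag{5.1}$$

*Step 2: the bad points.* By Corollary 4.5, stable points with $\deg D=j$ depend on at most $\beta-(k-1)j+O(1)$ parameters. So we may assume $j$ bounded. A family of stable bad points is not full, and Corollary 4.5 gives the claim for it.

A strictly semistable point is represented by a divisor and a direct sum of strongly stable maps of types $(n_i,d_i,k_i)$, with $k_i<k$ and $k_i/n_i=k/n$. Put $e_i=d_i-n_i\sigma(g-1)\ge0$ and $e=\sum e_i+j$. Then $\beta=ke+O(1)$, whereas these points depend on at most
$$\sum k_ie_i+j+O(1)\le(k-1)e+O(1)$$
parameters.

*Step 3: the sets $F_\Delta$.* On $F_\Delta$ there are finitely many possibilities for $D$, and hence for $\det E$. Consider
$$0\to\mathcal O\to A\to T\to0,\qquad A=(V^*\otimes E)/\operatorname{End}_0E .$$
Its connecting map is the derivative of the determinant. So maps with fixed determinant depend on at most $h^0(A)-k^2$ parameters modulo $\mathrm{SL}(V)$. Note that $\mu_{\min}(A)\ge\mu_{\min}(E)\ge\sigma g$.

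Suppose first that $f$ is not extremal. Let $A^+$ be the part of $A$ with slopes $>g-1$, so that $h^0(A)\le\chi(A^+)+o(g)$. If $A^+\to T$ is not generically surjective, Proposition 4.1(ii) gives $\chi(A^+)\le\chi(T)-\delta g$. Otherwise $A/A^+$ is zero or a line bundle of degree at least $\sigma g$, and the same bound holds.

Suppose now that $f$ is extremal. By Corollary 4.5 we may assume that it is full, and we show that $h^0(A)=k^2$. If not, some section $\hat v$ of $A$ has image $v\in H^0(T)$ outside $\mathfrak{sl}(V)$. By Lemma 4.4, $(f,v)$ is full. Let $\hat P$ be the sheaf attached to $(f,\hat v)$, and put $R=\ker(\hat P\to P)\subset A$. Then $R\to T$ is generically surjective. Moreover $\mu(R)\ge g-o(g)$, by Lemma 3.1 and the purity of $P$. Since $\deg A=nt\,g+o(g)$, the sheaf $R$ has corank one, and $A$ has a line bundle quotient of degree at most $o(g)$. This contradiction proves (5.1).

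*Step 4: the inductive step.* Suppose that $U_d$ is irreducible and $\beta$ is large. Let $\Gamma$ be a general complete intersection of high degree in its closure, with $\dim\Gamma=\operatorname{rk}\mathcal W+1$. It is irreducible. By (5.1), it avoids the bad points and meets every $F_\Delta$ in a finite set.

Taking the divisor of a linear form therefore defines a finite morphism from the bundle of lines in $\mathcal W^*|_\Gamma$ to $S^dX$. It pulls the ample divisor $p+S^{d-1}X$ back to $\mathcal O(1)$. Hence $\mathcal W|_\Gamma$ is ample. On an irreducible projective variety, a section of an ample bundle of rank less than the dimension has non-empty connected zero locus [FL]. Thus $\Gamma\cap U_{d-1}$ is non-empty and connected.

By Proposition 5.1, the components of $U_{d-1}$ correspond to those of $G^s(n,d-1,k)$ and have codimension $k\le\dim\Gamma$. So each meets $\Gamma$. No two meet at a point of $\Gamma$, because the Quot scheme is smooth along the connected fibre over such a point. There is therefore exactly one component. □

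### 5.3. Existence

**Proposition 5.3.** *Let $Y$ be of type (a) or (c), and suppose that $\rho$ is non-negative and bounded. Then $X$ has a family of strongly stable maps of degree $d$ which are full as maps to $Y$.*

*Proof.* Call a map *non-degenerate* if its image lies in no hypersurface section of $Y$ of degree at most $a$, where $a$ is large in terms of $k$. This condition is open, and full maps satisfy it. Conversely, a non-degenerate map is strongly stable, because a general point of $Y$ meets each $0\ne V'\subsetneq V$ in dimension $<\sigma\dim V'$. If it is extremal, it is then full by Proposition 4.3.

The assertion holds when $\rho$ exceeds a constant. For type (a) this follows from Propositions 5.1 and 5.2. For type (c), write $V=\mathbb C^2\otimes\mathbb C^n$ and compose a pencil $L$ of minimal degree with the resulting map $\mathbb P^1\to Y$. The pull-back of $T_Y$ is a sum of copies of $L^2$, so its $H^1$ vanishes by the Gieseker-Petri theorem. Attach at one point a non-degenerate rational curve of any sufficiently large degree. Since $T_Y$ is generated, $H^1$ still vanishes, and the map deforms to one from $X$.

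For general $\rho$, take a large fixed $s$ and write
$$g=g'+g''+s-1,\qquad d=d'+d'',\qquad |g'-g''|\le1,$$
so that $(g',d')$ and $(g'',d'')$ are both covered by the last paragraph. This is possible because $\rho'+\rho''=\rho+s\dim Y-\dim H$.

For a full family, evaluation at $s$ variable points is generically a submersion to $Y^s$, since fixing the earlier images only refines $\mathcal F$. We may therefore glue members of the two families over $s$ general points of $Y$. By the submersion property, the resulting stable map is unobstructed and its nodes can be smoothed. Its $h^1(f^*T_Y)$ is at most $s\dim Y$.

The nodal curve is good. Indeed, a semistable sheaf with $\chi\le0$ has only subsheaves with $\chi\le0$. Up to bounded colength it is the sum of its subsheaves supported on the two generic components, and these have $h^0=o(g)$.

The nearby maps from smooth curves thus form a family $S$ of bounded defect. They are non-degenerate and extremal, hence full. Put $T=f^*T_Y$; then $T_S\to H^0(T/T_X)$ is surjective.

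Suppose that $H^1(T)\ne0$ generically. Then $h^0(T)>\dim H$, so there is a section $v\notin\mathfrak h$. Let $\tilde T$ be the pull-back of the tangent bundle by $(f,v)$, so that
$$0\to T\to\tilde T/T_X\to T/T_X\to0 .$$
The last map is surjective on sections, because $T_S$ maps to both spaces. Hence $H^1(T)$ injects into $H^1(\tilde T/T_X)$, which vanishes by Lemma 4.4 and Theorem 3.3. So $H^1(T)=0$, and $S$ dominates $M_g$. □

**Lemma 5.4.** *In a component of $G^s$ whose general member is generated and full, the general $E$ is stable.*

*Proof.* Otherwise choose $E_1\subset E$ with $\mu_{\min}(E_1)\ge\mu_{\max}(E/E_1)$, and lift $f$ to the two-step flag variety. The pull-back $\tilde T$ of the tangent bundle is an extension of $T$ by $\mathcal Hom(E_1,E/E_1)$, whose slopes are at most $0$.

The subbundle $\bar P\subset\tilde T$ generically surjects onto $T$, and $\chi(T)\le\chi(\bar P)+o(g)$ by Corollary 3.4. So $\bar P\to T$ is injective with colength $o(g)$. Hence $\tilde T/\bar P$ is a non-zero bundle of degree $o(g)$ generated by $\mathfrak{sl}(V)$. As $X$ has gonality at least $g/2$, this bundle is trivial.

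The kernel of $\mathfrak{sl}(V)\otimes\mathcal O\to\tilde T/\bar P$ is therefore a constant proper subspace. It contains every $\operatorname{Hom}(E_z,N_z)$. But these spaces span $\mathfrak{sl}(V)$, because their common annihilator consists of endomorphisms preserving $N$. □

**Theorem 5.5.** *If $k=2n\ge4$ and $|\epsilon|\le1$, then $G^s$ is non-empty of dimension $n+\frac12(n+1)\epsilon$. Otherwise it is non-empty exactly when $\beta\ge0$, has pure dimension $\beta$, and is irreducible for $\beta\ge c$.*

*Proof.* Combine Propositions 5.1–5.3. The maps of Proposition 5.3 are unobstructed as maps to $Y$, and they determine $Y$. They therefore give a family of dimension $\rho$ in $G^s$. □

The Lagrangian systems have $E$ semistable by Proposition 4.1, so they are $\alpha$-stable for all $\alpha>0$. The examples with $\beta<0$ obtained in [N, §8] by elementary transformations are, by contrast, not strongly stable.

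## 6. Moduli for arbitrary $\alpha$

Now $n$ is arbitrary. Suppose that the general member $(E,V)$ of a component of $G(\alpha)$ is neither injective nor strongly stable. Fix a basis of $V$. Let $Z$ be the variety of all kernels $N\subset V\otimes\mathcal O$ which arise from general members, and put $I=(V\otimes\mathcal O)/N$.

For fixed $I$, the stack of inclusions $I\subset E$ is smooth of dimension $-\chi(E/I,E)$. Also
$$\beta-1+k^2=k\chi(E)-\chi(E,E)=\chi(N,E)-\chi(E/I,E).$$
Since the component has dimension at least $\beta$, we obtain
$$\dim Z\ge\chi(N,E).\tag{6.1}$$

Choose $V_1\subset V$ of least dimension among the subspaces maximising $\operatorname{rk}(N\cap V_1\otimes\mathcal O)/\dim V_1$, and continue in the quotient. This gives a flag $V_1\subset V_2\subset\cdots$. The induced pieces $N_j\subset(V_j/V_{j-1})\otimes\mathcal O$ are zero or strongly stable. Write
$$k_j=\dim V_j/V_{j-1},\qquad t_j=\operatorname{rk}N_j,\qquad n_j=k_j-t_j,\qquad\sigma_j=t_j/k_j .$$
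Then $1>\sigma_1\ge\sigma_2\ge\cdots$ and $\sigma_1>0$. If $t_j>0$, the saturation $\bar N_j$ defines a strongly stable map $f_j$, with quotient bundle $E_j$.

Let $F_j\subset E$ be the subbundle generically generated by $V_j$. Our hypothesis gives $F_1\ne E$. As $\dim V_j/\operatorname{rk}F_j\ge k/n$, $\alpha$-stability gives
$$\mu(F_j)<\mu(E)<\mu(E/F_j)\quad\text{whenever }F_j\ne E.\tag{6.2}$$
In particular $\lambda:=\mu(E)-\sigma_1(g+2)$ is positive, by Corollary 4.5(iv).

**Proposition 6.1.** *In this situation $n$ and $\lambda$ are bounded. Moreover $\sigma_j=\sigma_1$ whenever $t_j>0$ and $F_j\ne E$.*

*Proof.* Let $T'\subset\mathcal Hom(N,E)$ consist of the maps sending $N\cap V_j\otimes\mathcal O$ into $F_j$ for all $j$. We can hold the flag constant along $\mathcal F$, so $\bar P\subset T'$.

The graded pieces of $T'$ are $\mathcal Hom(N_j,F_i/F_{i-1})$ with $i\le j$. By Corollary 4.5(iv), their slopes are at least $(1-\sigma_j+\sigma_i)(g+2)>g-1$. Hence $\chi(\bar P)\le\chi(T')$. Corollary 3.4, (6.1) and (6.2) now give
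$$b\ \ge\ \sum_j\chi(N_j,E/F_j)\ \ge\ \sum_jt_j\operatorname{rk}(E/F_j)\bigl(3+\lambda+(\sigma_1-\sigma_j)(g+2)\bigr).$$
All terms are non-negative and $b=o(g)$, so $\mu(E)=O(g)$. By (6.2), $\deg I=O(g)$. Corollary 3.4 then improves the bound to $b=O(1)$, and the assertions follow. □

**Theorem 6.2.** *Let $n<k$ and suppose that $d$ is not exceptional. Then, for every $\alpha>0$, $G(\alpha)$ is non-empty exactly when $\beta\ge0$. In that case it is irreducible and generically smooth of dimension $\beta$, with general member generated and $E$ stable.*

*Proof.* For $c$ large, Proposition 6.1 shows that every component meets $G^s$. Taking $\sigma=1-n/k$ in the definition of exceptional degrees shows that $|\beta|$ is large. Now apply Theorem 5.5, Proposition 5.1 and Lemma 5.4. A strongly stable system with $E$ stable is $\alpha$-stable for every $\alpha>0$. □

## 7. Coherent systems with $k\le n+1$

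**Theorem 7.1.** *Let $n\ge2$ and $k\le n+1$. Every non-empty $G(\alpha)$ is generically smooth of pure dimension $\beta$ and birational to $G_L$. It is irreducible unless $k=n+1$ and $\beta=0$. For $k=n+1$ and $\alpha>0$, it is non-empty exactly when $\beta\ge0$.*

*Proof.* For $k\le n$, the injective systems in $G(\alpha)$, if there are any, form a smooth irreducible variety of dimension $\beta$ birational to $G_L$ [BGMMN1, Theorem A]. For $k=n+1$ we have $G^s=G_L$, to which [BGMN, Theorem 5.11], Proposition 5.1 and Lemma 5.4 apply. It therefore suffices to exclude the situation of Section 6.

*Step 1: the pieces.* Let $t_j>0$ exactly for $j\le l$. If $F_l=E$, then $N$ has rank one and $l=1$, which is excluded. So $F_l\ne E$. By Proposition 6.1, $\sigma_1=\dots=\sigma_l=:\sigma$. By (6.2), the maps $f_1,\dots,f_l$ are all extremal. Put
$$m=\dim V_l,\quad r=\operatorname{rk}F_l,\quad t=m-r,\quad\tau=t/r,\quad y_j=\chi(\bar N_j,E_j)/k_j^2 .$$
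Let $x_j,\rho_j,\beta_j$ be the invariants of $f_j$. Then $y_j=\sigma(1-\sigma)x_j$ and $\beta_j=(y_j-1)k_j^2+1$.

Outside case (c) we have $0\le\rho_j\le\beta_j$, so $y_j\ge1-1/k_j^2$. In case (c) we have $\tau=1$ and $0\le\rho_j\le(x_j-3)n_j^2$. In all cases, therefore,
$$0\le\rho_j\le(y_j-\tfrac34)k_j^2,\qquad y_j\ge1-\tfrac\tau4,\qquad y_j\ge1-\sigma.\tag{7.1}$$
Also $\tau k_j>t_j\ge1$, and $\chi(\bar N_i,E_j)=k_ik_j\bigl((1-\sigma)y_i+\sigma y_j\bigr)$.

*Step 2: counting parameters.* Put $I_j=((V_j/V_{j-1})\otimes\mathcal O)/N_j$ and $h_{ij}=h^1(\bar N_j^*\otimes E_i)$. A point of $Z$ is determined by the flag $V_1\subset\dots\subset V_l$, the sheaves $N_j$, and successive liftings of these sheaves. Hence
$$\dim Z\le m(k-m)+\sum_j\bigl(\chi(N_j,I_j)+\rho_j-\beta_j\bigr)+\sum_{i<j}\bigl(k_ik_j+\chi(N_j,I_i)+h_{ij}\bigr).$$

The sheaf $F=(V_l\otimes\mathcal O)/N$ has
$$\chi(N,F)=\sum_{i,j}\chi(N_j,I_i)\ge m\sum k_jy_j\ge mr .$$
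The hypothesis $k\le n+1$ gives $n-r\ge(k-m)+(t-1)$. Using (6.2),
$$\chi(N,E/F)>\frac{n-r}r\chi(N,F)\ge m(k-m)+\sum_j\Bigl(1-\frac1{t_j}\Bigr)\tau y_jk_j^2+\sum_{i<j}\tau(y_i+y_j)k_ik_j .$$

We have $\rho_j-\beta_j\le(1-1/t_j)\tau y_jk_j^2$. Indeed, the left side can be positive only in case (c), where it is at most $k_j^2/4$ and $t_j\ge2$. To contradict (6.1), it is therefore enough to prove that, for $i<j$,
$$h_{ij}+k_ik_j-\chi(\bar N_i,E_j)\le\tau u\,k_ik_j,\qquad u=y_i+y_j.\tag{7.2}$$
Put $z=\sqrt{u-3/2}$, and note that $z\le u-5/4$.

*Step 3: a bound for $h_{ij}$.* Apply Lemma 4.4(i) to $(f_i,f_j):\mathcal C\to Y_i\times Y_j$. Its algebra $\mathfrak a$ surjects onto both simple algebras $\mathfrak h_i$ and $\mathfrak h_j$. It is therefore their product or the graph of an isomorphism. By Lemma 4.2, the pair is a full map to an orbit $Y'$, which we may take fixed. The number $\rho'=h^0(T_{Y'}|_X)-\dim\mathfrak a$ equals $\rho_i+\rho_j$ for a product and $\rho_i$ for a graph.

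Decompose $\operatorname{Hom}(V_j/V_{j-1},V_i/V_{i-1})$ into irreducible $\mathfrak a$-modules $\mathfrak m$. Then $\bar N_j^*\otimes E_i=\bigoplus\mathfrak m^1$. Let $e$ be the codimension of the image of $\mathfrak m$ in $H^0(\mathfrak m^1)$, and choose $e$ sections as in Lemma 4.4(ii). By Corollary 3.4, the resulting lift is unobstructed. So the connecting map
$$H^0(T_{Y'}|_X)/\mathfrak a\to H^1(\mathfrak m^1)^{\oplus e}$$
is surjective, and $e\,h^1(\mathfrak m^1)\le\rho'$. Since $e\ge h^1(\mathfrak m^1)+\chi(\mathfrak m^1)-\dim\mathfrak m$, we get
$$h^1(\mathfrak m^1)\le\max\{0,\ \dim\mathfrak m-\chi(\mathfrak m^1)\}+\sqrt{\rho'}.\tag{7.3}$$

*Step 4: proof of (7.2).* For a product there is just one module $\mathfrak m$. By (7.1) and (7.3),
$$h_{ij}\le\tfrac\tau4k_ik_j+z\max(k_i,k_j)\le\tau k_ik_j(\tfrac14+z).$$
The left side of (7.2) is thus at most $\tau k_ik_j(\frac12+z)\le\tau u\,k_ik_j$.

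For a graph we have $x_i=x_j$, so $y_i=y_j=u/2$. The fibre of $E_i$ is an irreducible module for the centraliser of $h$. Its tensor product with a module of dimension $t_j$ has at most $t_j$ irreducible summands. So at most $t_j$ of the $\mathfrak m^1$ are non-zero, and each has $\chi\ge0$. By (7.3),
$$h_{ij}\le k_ik_j+t_jzk_i\le k_ik_j(1+\tau z).$$
Hence (7.2) holds provided that $y_i+\frac54\tau\ge2$. There are three cases.

- If $\tau\ge1$, this follows from $y_i\ge3/4$.
- If one of the maps has type (b), then $x_i\sigma\ge(q+1)p/q\ge2+\sigma$. So $y_i\ge2-\sigma-\sigma^2\ge2-\tau$.
- Otherwise $\tau<1$ and both maps have type (a). The two modules then have the same eigenvalues and $\sigma\ne1/2$, so they are isomorphic and $f_i=f_j$. Thus $h_{ij}=0$, and (7.2) follows from (7.1). □

## 8. Applications to Brill-Noether theory

As before, $X$ is generic of genus $g\ge g_0(k)$.

**Corollary 8.1.** *Let $n\ge2$ and $0<\beta\le n^2(g-1)$. Suppose that $k\le n+1$, or that $d$ is not exceptional. Then $B(n,d,k)$, if non-empty, is irreducible of dimension $\beta$.*

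*Proof.* If $\beta\le n^2(g-1)$ and $G(\alpha)$ is irreducible for small $\alpha$, then a non-empty $B(n,d,k)$ is irreducible of the same dimension [BGMN, Theorem 11.4]. Apply Theorems 6.2 and 7.1. □

**Corollary 8.2.** *A semistable bundle $E$ of rank $n<k$ with $h^0(E)\ge k$ satisfies $\mu(E)\ge(1-n/k)(g+2)$.*

*Proof.* Choose $k$ independent sections and define $F_1$ and $\sigma_1\ge1-n/k$ as in Section 6. Then $\mu(E)\ge\mu(F_1)\ge\sigma_1(g+2)$ by Corollary 4.5(iv). □

For $k=2n$ and $g$ even, direct sums of minimal pencils attain this bound.
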